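\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{DIT}{Deligne--Illusie Theorem}
\newtheorem*{RVT}{Raynaud's Vanishing Theorem}

\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\def\O{\mathcal{O}}
\def\L{\mathcal{L}}
\def\bd{\mathbf{d}}
\def\Hdg{\mathrm{Hdg}}
\def\dR{\mathrm{dR}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Jump loci of varieties that lift modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Beauville--Catanese conjecture in degree one for smooth projective varieties in characteristic $p>2$ that lift modulo $p^2$ and have supersingular Picard variety. Each component of a jump locus is a torsion point or a torsion translate of the Jacobian of a curve over which the variety is fibered. For surfaces, this gives the conjecture in all degrees. For an arbitrary Picard variety, we prove in degree one that the components of maximal dimension, and all components that are periodic under $L\mapsto L^p$, are torsion translates of abelian subvarieties. The earlier results of Pink and Roessler exclude supersingular factors.
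\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a smooth complex projective variety, the numerically trivial line bundles whose cohomology is larger than expected form a finite union of torsion translates of abelian varieties. This was conjectured by Beauville and Catanese, and proved by Green, Lazarsfeld, and Simpson. In characteristic $p$, the natural setting for the conjecture is that of Deligne and Illusie, in which the variety lifts modulo $p^2$. Pink and Roessler obtained partial analogues in this setting, for varieties of dimension at most $p$ whose Picard variety has no supersingular factor \cite{PR}. The supersingular case was left open. Here we settle it, for odd $p$, in cohomological degree one and for surfaces in all degrees.

Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic $p$, and let $\Pic^\tau(X)$ be the group of numerically trivial line bundles. We write $h^{ij}(L)=\dim H^j(X,\Omega^i\otimes L)$ and
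\[
S^{ij}_m=\{L\in \Pic^\tau(X) \ |\ h^{ij}(L)\geq m\}.
\]
A subset of $\Pic^\tau(X)$ is \emph{linear} if it is a finite union of torsion translates of abelian subvarieties. A \emph{fibration} is a morphism $f:X\to C$ to a smooth projective curve with $f_*\O_X=\O_C$.

\begin{thm}\label{supersingular}
Suppose that $p>2$, that $X$ lifts to $W_2(k)$, and that $\Pic^0(X)$ is supersingular or, more generally, has no point of order $p$.
\begin{enumerate}
\item If $i+j=1$ and $m\geq 1$, then each irreducible component of $S^{ij}_m\cap\Pic^0(X)$ is a torsion point or a torsion translate of $f^*\Pic^0(C)$, for some fibration $f:X\to C$.
\item If $X$ is a surface, then $S^{ij}_m\cap \Pic^0(X)$ is linear for all $i$, $j$, and $m$.
\end{enumerate}
\end{thm}

To explain the difficulty, put
\[
h(L)=h^{01}(L)+h^{10}(L),\qquad S_m=\{L\in\Pic^\tau(X)\ |\ h(L)\geq m\}.
\]
A lifting to $W_2(k)$ gives $h(L)\leq h(L^p)$, so multiplication by $p$ maps $S_m$ into itself. In an abelian variety without supersingular factors, a subvariety that is periodic under $[p]$ is linear, and this is how Pink and Roessler proceed. On a product of supersingular elliptic curves, however, a power of $[p]$ is a Frobenius endomorphism. Every subvariety defined over a finite field is then periodic, so periodicity says nothing about its shape.

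We deduce Theorem~\ref{supersingular} from a result with no hypothesis on the Picard variety. The closed sets $[p^i]S_m$ decrease with $i$, so they are eventually equal to
\[
S_m^\infty=\bigcap_{i\geq 0}\,[p^i]S_m.
\]

\begin{thm}\label{stable}
Suppose that $p>2$ and that $X$ lifts to $W_2(k)$, and let $m\geq 1$. Then each irreducible component of $S_m^\infty$ is a translate of an abelian subvariety $B$ by a torsion point of order prime to $p$. If $B\neq 0$, then there is a fibration $f:X\to C$ such that $B\subset f^*\Pic^0(C)$, and equality holds if $B$ is not ordinary.
\end{thm}

\begin{cor}\label{maximal}
Suppose that $p>2$ and that $X$ lifts to $W_2(k)$.
\begin{enumerate}
\item The irreducible components of $S_m$ of maximal dimension are linear.
\item If $X$ has no fibration over a curve of positive genus, then $H^1(X,L)$ and $H^0(X,\Omega^1\otimes L)$ vanish for all $L\in\Pic^\tau(X)$ outside a finite set of torsion points.
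\end{enumerate}
\end{cor}

The proof makes use of the inseparability that obstructs the earlier method. A tangent vector to a jump locus that is killed by Frobenius determines a one-form on $X$. By deforming to second order in this direction, we show that all of the cohomology in degree one comes from the divisor of zeros of this form. Raynaud's vanishing theorem forces the relevant part of the divisor to have square zero, and it turns out to lie in the fibers of a fibration.

\begin{remk}
The dimension of $X$ may exceed $p$ in these results, and no lifting beyond $W_2(k)$ is used. They do not give the whole conjecture for liftable varieties. The cases that are not covered are listed in Remark~\ref{open}.
\end{remk}

\section{Preliminaries}\label{prelim}

This section collects the consequences of liftability that we need, along with two lemmas about divisors on surfaces. It ends with an account of earlier work.

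\subsection{Notation}\label{notation}

From now on $p>2$, and $X$ is smooth, projective, connected, and lifts to $W_2(k)$. We assume that $k$ is uncountable. This is harmless, since the lifting and the jump loci are compatible with extensions of algebraically closed fields, while torsion points and abelian subvarieties descend. Our fibrations are obtained from abelian subvarieties by Stein factorization, so they descend as well.

Picard schemes and their closed subsets carry the reduced structure unless otherwise stated. We write translations additively. An irreducible closed subset $T\subset\Pic^\tau(X)$ is \emph{periodic} if $[p^s]T=T$ for some $s>0$. If a translate $M+B$ of an abelian subvariety is periodic, then it contains a point killed by $p^s-1$, because $B$ is divisible. Finite intersections of linear sets are linear, and so are their preimages under $[p]$.

The inclusion of an abelian subvariety $B\subset \Pic^0(X)$ is induced by a morphism
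\[
a_B:X\to \widehat B
\]
to the dual abelian variety. Let $H_B$ be the pullback of an ample class. The map $a_B$ contracts an integral curve $\Gamma$ if and only if every member of $B$ is trivial on the normalization of $\Gamma$. If $B\neq 0$ then $a_B$ is not constant. If $a_B(X)$ is a curve, then the Stein factorization of $a_B$ gives a fibration $f:X\to C$ with $B\subset f^*\Pic^0(C)$.

We write $F$ for the absolute Frobenius, and also for the $p$-linear map that it induces on $H^1(X,\O)$. For a vector bundle $E$, let
\[
H^r_\Hdg(E)=\bigoplus_{i+j=r}H^j(X,\Omega^i\otimes E),
\]
and let $H^r_\dR(F^*E)$ be the de Rham cohomology of $F^*E$ with its canonical connection $\nabla$.

\subsection{Consequences of a lifting}

We use two results from \cite{DI}, both only for surfaces. The first is Th\'eor\`eme~2.1 of that paper.

\begin{DIT}
If $X$ is a surface, then a lifting to $W_2(k)$ determines an isomorphism
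\[
\varphi=\sum\varphi^i:\bigoplus_i\Omega^i[-i]\xrightarrow{\sim}F_*\Omega^\bullet
\]
in the derived category of $\O_X$-modules. Here $\varphi^0$ is Frobenius, and $\varphi^2$ is the composition of the product $\varphi^1\cdot\varphi^1$ with the map $\alpha\wedge\beta\mapsto\frac12(\alpha\otimes\beta-\beta\otimes\alpha)$.
\end{DIT}

\noindent Tensoring with $E$ gives $p$-linear bijections
\begin{equation}\label{DI}
\varphi:H^r_\Hdg(E)\xrightarrow{\sim}H^r_\dR(F^*E),
\end{equation}
functorial in $E$. The de Rham complex is graded commutative, so $\varphi^1\cdot\varphi^1$ is antisymmetric and equals $\varphi^2\circ\wedge$. Hence the maps \eqref{DI} respect cup products. The Hodge filtration gives $\dim H^1_\dR(L^p)\leq h(L^p)$, and therefore
\begin{equation}\label{monotone}
h(L)\leq h(L^p).
\end{equation}
The second result is part of \cite[Corollaire~2.8]{DI}.

\begin{RVT}
If $X$ is a surface that lifts to $W_2(k)$, and $N$ is a nef line bundle with $N^2>0$, then $H^1(X,N^{-1})=0$ and $H^0(X,\Omega^1\otimes N^{-1})=0$.
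\end{RVT}

The following standard lemma reduces questions in degree one to surfaces. In particular, it extends \eqref{monotone} to $L\in\Pic^\tau(X)$ in higher dimensions.

\begin{lem}\label{lefschetz}
If $\dim X\geq 2$, then there is a smooth connected surface $Y\subset X$, obtained by taking successive ample divisors, that lifts to $W_2(k)$ and has the following properties. The restriction map $\Pic^\tau(X)\to\Pic^\tau(Y)$ is injective on points, and $h(L)=h(L|_Y)$ for all $L\in\Pic^\tau(X)$.
\end{lem}

\begin{proof}
By induction, it suffices to find a divisor $Y$ with these properties when $\dim X\geq 3$. Let $H$ be ample. The obstruction to lifting a line bundle is additive and lies in $H^2(X,\O)$, so $H^p$ lifts. For $d\gg0$ we have $H^1(X,H^{pd})=0$, so all sections of $H^{pd}$ lift. Hence a smooth member $Y$ of $|H^{pd}|$ lifts.

By Serre duality and relative Serre vanishing over $\Pic^\tau(X)$, we may assume that
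\[
H^j(X,\Omega^i\otimes L(-eY))=0
\]
for $j\leq 2$, $i\leq 1$, $e\geq 1$, and all $L\in\Pic^\tau(X)$. Then $H^j(X,L)=H^j(Y,L|_Y)$ for $j\leq 1$. The case $j=0$ gives injectivity, since a numerically trivial line bundle with a nonzero section is trivial. We also have $H^0(X,\Omega^1_X\otimes L)=H^0(Y,\Omega^1_X\otimes L|_Y)$, and $H^j(Y,L(-Y)|_Y)=0$ for $j\leq1$. The conormal sequence now gives $h^{10}(L)=h^{10}(L|_Y)$.
\end{proof}

\subsection{Divisors of square zero}

In this subsection $X$ is a surface. A nonzero one-form $\theta$ with divisor of zeros $D$ identifies $\O(D)$ with the kernel of $\theta\wedge:\Omega^1\to\Omega^2$. Suppose $0\leq G\leq D$. For any line bundle $M$, the exact sequence
\begin{equation}\label{polar}
0\to H^0(M)\to H^0(M(G))\to H^0(M(G)|_G)\to H^1(M)\to H^1(M(G))
\end{equation}
and the inclusion $H^0(M(G))\subset H^0(\Omega^1\otimes M)$ show that
\begin{equation}\label{lower}
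h(M)\geq h^0(M(G)|_G).
\end{equation}

\begin{lem}\label{zeros}
Let $D$ be the divisor of zeros of a nonzero one-form, and let $M\in\Pic^\tau(X)$ satisfy $H^0(M(D)|_D)\neq0$. Then there is a divisor $0<G\leq D$ such that
\[
H^0(M(G)|_G)=H^0(M(D)|_D),
\]
and such that $G\cdot\Gamma=0$ and $M(G)|_\Gamma\cong\O_\Gamma$ for each irreducible component $\Gamma$ of $G$.
\end{lem}

\begin{proof}
For $0\leq G\leq D$, the sheaf $M(G)|_G=M(G)/M$ is a subsheaf of $M(D)|_D$. Choose $G$ minimal such that the two have the same sections. For each component $\Gamma$ of $G$, minimality and the sequence
\[
0\to M(G-\Gamma)|_{G-\Gamma}\to M(G)|_G\to M(G)|_\Gamma\to0
\]
show that $M(G)|_\Gamma$ has a nonzero section. Thus $G\cdot\Gamma\geq0$, and $G$ is nef. Since $H^0(\Omega^1(-G))\neq0$, Raynaud's Vanishing Theorem gives $G^2=0$. Hence each $M(G)|_\Gamma$ has degree zero, and is therefore trivial.
\end{proof}

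\begin{defn}
A null divisor is a nonzero effective divisor $G$ with connected support such that $G\cdot\Gamma=0$ for each of its irreducible components $\Gamma$.
\end{defn}

For a null divisor $G$, let $K_G\subset\Pic^\tau(X)$ be the closed subgroup of line bundles that are trivial on the normalization of each component of $G$, and let $B_G$ be its identity component. An abelian subvariety $B$ lies in $B_G$ if and only if $H_B\cdot G=0$. In particular, $B_G$ depends only on the numerical class of $G$. The next proof uses three disjoint divisors, in the manner of \cite{Totaro}.

\begin{lem}\label{countable}
There is a countable collection $\mathcal C$ of translates of abelian subvarieties in $\Pic^\tau(X)$ with the following property. If $G$ is a null divisor, $M\in\Pic^\tau(X)$, and $M(G)$ is trivial on each irreducible component of $G$, then $M$ lies in a member of $\mathcal C$ that is a translate of $B_G$.
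\end{lem}

\begin{proof}
For a single $G$, the bundles $M$ in question lie in one coset of $K_G$, and hence in finitely many translates of $B_G$. So we may fix the numerical class of $G$ and disregard any countable set of divisors in this class.

Let $G$ and $G'$ be null divisors in the class. Each component $\Gamma'$ of $G'$ satisfies $G\cdot\Gamma'=0$, so it is either contained in $G$ or disjoint from $G$. By connectedness and symmetry, the supports of $G$ and $G'$ are equal or disjoint. Only countably many divisors have a given support. We may therefore assume that the class contains disjoint null divisors $G_0$ and $G_1$, and consider only those $G$ that are disjoint from both. Then
\[
\O(G-G_1)\in K_{G_0}\quad\mbox{and}\quad M(G-G_1)\in K_G.
\]
Since $B_G=B_{G_0}$, some positive power of $M$ lies in $B_{G_0}$. So $M$ lies in one of the countably many torsion translates of $B_{G_0}$.
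\end{proof}

\subsection{Historical background}

Green and Lazarsfeld introduced the deformation theory of the groups $H^j(X,\Omega^i\otimes L)$ in \cite{GL87}. Beauville and Catanese related the jump loci in degree one to fibrations over curves \cite{Beauville88, Catanese, Beauville92}. Green and Lazarsfeld then showed that all components are translates of subtori \cite{GL91}, Arapura gave a proof using Higgs line bundles \cite{Arapura}, and Simpson showed that the translates are torsion \cite{Simpson}. Our use of the divisor of zeros of a one-form follows Beauville. In the complex case the form is supplied by complex conjugation, which is not available here.

Pink and Roessler gave an algebraic proof of the complex theorem by reduction modulo $p$, and began the study of the conjecture in positive characteristic \cite{PR}. The inequality \eqref{monotone} is central to their work, as is their description of the subvarieties that are invariant under an isogeny \cite{PR2}. Esnault and Ogus studied a related conjecture of theirs about torsion line bundles \cite{EO}.

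Without a lifting, generic vanishing fails \cite{HK}, even for surfaces \cite{Filipazzi}. Wang proved generic vanishing for surfaces that lift to $W_2(k)$ \cite{Wang}, and Lemma~\ref{generic} below is a variant of that result. Hacon and Patakfalvi developed a theory of Frobenius stable support loci, which needs no lifting \cite{HP16, HP22}, and Baudin has refined it \cite{Baudin}. The linearity statements in this theory also exclude supersingular factors. For general Cartier modules that hypothesis cannot be dropped \cite[Example~5.5]{HP22}.

\section{Periodic subvarieties of the jump loci}\label{periodic}

Throughout this section $X$ is a surface. Our goal is the following dichotomy.

\begin{prop}\label{dichotomy}
Let $T\subset S_m$ be periodic of positive dimension, with $m\geq1$. Then at least one of the following holds.
\begin{enumerate}
\item There is a fibration $f:X\to C$ and a translate $\widetilde T$ of $f^*\Pic^0(C)$ such that $T\subset\widetilde T\subset S_m$.
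\item There is a fibration $f:X\to C$ such that $T$ is a translate of an ordinary abelian subvariety of $f^*\Pic^0(C)$.
\end{enumerate}
\end{prop}

\noindent Roughly speaking, the first case occurs when Frobenius kills a tangent vector at a general point of $T$, and the second when it does not. The proof is completed in Section~\ref{conclusion}.

\subsection{Cup products and the Hodge filtration}

Let $L$ be a line bundle and let $M=L^p$. Fix a finite affine open cover of $X$. Let $(K^\bullet,\bd)$ be the total \v Cech--de Rham complex of $(M,\nabla)$, which is a differential graded module over the corresponding complex for $(\O,d)$. The subcomplex $\Fil^sK^\bullet$ consists of cochains with values in forms of degree at least $s$. In particular, $\Fil^2K^1=0$ and $\Fil^3K^\bullet=0$. We define
\[
n(L)=\dim\{\kappa\in H^1_\Hdg(\O)\ |\ \kappa\cdot H^1_\Hdg(L)=0\}.
\]
The last part of the next lemma is a form of the counting argument that proves strictness for morphisms of Fontaine--Laffaille modules \cite{FL}.

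\begin{lem}\label{strict}
Suppose that $h(L)=h(M)$.
\begin{enumerate}
\item We have $\gr H^1_\dR(M)=H^1_\Hdg(M)$.
\item If $y\in\Fil^sK^2$ is a coboundary, then $y\in\bd(\Fil^sK^1)$.
\item We have $n(L)\leq n(M)$. If equality holds, and $\kappa\in H^1_\dR(\O)$ satisfies
\[
\kappa\cdot\Fil^sH^1_\dR(M)\subset\Fil^{s+2}H^2_\dR(M)\quad\mbox{for } s=0,1,
\]
then $\kappa\cdot H^1_\dR(M)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $\gr H^1_\dR(M)$ is a subquotient of $H^1_\Hdg(M)$, and it has dimension $h(L)$ by \eqref{DI}. This proves (1).

We claim that $H^1(K)\to H^1(K/\Fil^sK)$ is surjective for $s=1,2$. For $s=1$ this is part of (1). For $s=2$ the map is injective, and its target has dimension at most $h(M)=\dim H^1(K)$. It follows that $H^2(\Fil^sK)\to H^2(K)$ is injective, which is (2).

Let $N\subset H^1_\dR(\O)$ be the annihilator of $H^1_\dR(M)$, and let $N'\supset N$ be the space of classes satisfying the displayed condition. Since \eqref{DI} respects cup products, $\dim N=n(L)$. By (1), applied to the trivial bundle, $\gr N'$ is a subspace of $H^1_\Hdg(\O)$. By (2), $\gr H^2_\dR(M)$ is a subspace of $H^2_\Hdg(M)$. These identifications are compatible with products. Now let $\kappa\in N'\cap\Fil^r$, with $r\leq1$, and let $x\in\Fil^sH^1_\dR(M)$. Then $\kappa x$ lies in $\Fil^{s+2}$, so its image in $\gr^{r+s}$ is zero. Hence $\gr N'$ annihilates $H^1_\Hdg(M)$, and
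\[
n(L)=\dim N\leq\dim N'\leq n(M).
\]
If $n(L)=n(M)$, then $N=N'$.
\end{proof}

\subsection{From tangent vectors to one-forms}

The following proposition is the main step.

\begin{prop}\label{form}
Let $L\in\Pic^\tau(X)$, and suppose that $M=L^p$ is nontrivial, with $h(L)=h(M)$ and $n(L)=n(M)$. Let $\L$ be a deformation of $L$ over $k[t]/t^3$ such that
\[
H^1_\Hdg(\L)\to H^1_\Hdg(L)
\]
is surjective. Suppose that its first order class $v\in H^1(X,\O)$ is nonzero and satisfies $F(v)=0$. Then there is a nonzero one-form whose divisor of zeros $D$ satisfies
\[
h(M)=h^0(M(D)|_D).
\]
\end{prop}

\begin{proof}
We regard $\L$ as a vector bundle of rank three on $X$. Since $p>2$, the exponential is defined modulo $t^3$, and $\L$ is obtained from $L[t]/t^3$ by twisting with a cocycle $\exp(ta_{ij}+t^2b_{ij})$. Here $a$ and $b$ are additive cocycles, and $a$ represents $v$. Then $F^*\L$ is obtained from $(M[t]/t^3,\nabla)$ by twisting with $\exp(ta_{ij}^p+t^2b_{ij}^p)$.

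Since $F(v)=0$, we can write $a_{ij}^p=g_i-g_j$. The forms $dg_i$ glue to a closed one-form $\theta$. It is nonzero, since otherwise each $g_i$ would be a $p$-th power and $v$ would vanish. After a change of frames by $\exp(tg_i)$, the cocycle of $F^*\L$ becomes $1+t^2b_{ij}^p$ and its connection becomes $\nabla+t\theta$. So the \v Cech--de Rham complex of $F^*\L$ is $K^\bullet[t]/t^3$, with differential
\[
\bd+t\theta+t^2\beta,
\]
where $\beta=(b_{ij}^p)$ is a de Rham cocycle for $(\O,d)$, and $\theta$ and $\beta$ act by multiplication.

By the functoriality of \eqref{DI}, the map $H^1_\dR(F^*\L)\to H^1_\dR(M)$ is surjective. Hence, for each cocycle $x\in K^1$, there are $x_1,x_2\in K^1$ such that
\begin{equation}\label{second order}
\bd x_1+\theta x=0\quad\mbox{and}\quad\bd x_2+\theta x_1+\beta x=0.
\end{equation}
In particular, multiplication by $\theta$ takes cocycles in $K^1$ to coboundaries. Since $\theta x$ is in $\Fil^1K^2$, Lemma~\ref{strict}(2) gives $\eta\in\Fil^1K^1$ with
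\begin{equation}\label{eta}
\bd\eta+\theta x=0.
\end{equation}
If $x\in\Fil^1K^1$, then the same lemma gives $\theta x=0$, and we take $\eta=0$.

The difference $x_1-\eta$ is a cocycle, so $\theta(x_1-\eta)$ is a coboundary. By \eqref{second order}, the cochain $\theta\eta$ is a cocycle and
\[
[\beta]\cdot[x]=-[\theta\eta].
\]
The right side lies in $\Fil^2H^2_\dR(M)$, and vanishes when $x\in\Fil^1K^1$. Lemma~\ref{strict}(3) therefore shows that $[\beta]$ annihilates $H^1_\dR(M)$. So $\theta\eta\in\Fil^2K^2$ is always a coboundary, and Lemma~\ref{strict}(2) gives
\[
\theta\eta=0.
\]

We now interpret these equations. Let $D$ be the divisor of zeros of $\theta$. By Lemma~\ref{strict}(1), each section of $\Omega^1\otimes M$ is a cocycle in $\Fil^1K^1$, so its wedge product with $\theta$ is zero. Thus
\[
H^0(\Omega^1\otimes M)=\theta\cdot H^0(M(D)).
\]
Similarly, each class in $H^1(M)$ is represented by the component $(\xi_{ij})$ of a cocycle $x\in K^1$. The corresponding $\eta$ is a collection of local sections $\eta_i$ of $\Omega^1\otimes M$ with $\theta\wedge\eta_i=0$. So $\eta_i=u_i\theta$, for local sections $u_i$ of $M(D)$. By \eqref{eta}, $\xi$ is the \v Cech coboundary of $\pm u$. Hence the map $H^1(M)\to H^1(M(D))$ is zero. Since $H^0(M)=0$, the proposition follows from \eqref{polar}.
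\end{proof}

\subsection{The separable case}

We identify the tangent spaces of the Picard scheme with $H^1(X,\O)$. The next lemma is close to the results of \cite{PR2}, but has a short direct proof.

\begin{lem}\label{separable}
Let $T$ be periodic. Suppose that, for each $i\geq0$, the map $F$ is injective on the tangent space of $T_i=[p^i]T$ at a general point. Then $T$ is a translate of an ordinary abelian subvariety.
\end{lem}

\begin{proof}
Let $d=\dim T$, and suppose $[p^s]T=T$. Pullback along the relative Frobenius $X\to X^{(p)}$ is a homomorphism $V$ of Picard schemes, whose differential is the linearization of $F$. The map $[p]:T_i\to T_{i+1}$ is the composition of the relative Frobenius $T_i\to T_i^{(p)}$ with the restriction of $V$, and this restriction is separable by hypothesis. So $[p^{se}]:T\to T$ has inseparable degree $p^{sed}$, for every $e\geq1$.

The component of $\Pic^\tau(X)$ containing $T$ has a point fixed by $[p^s]$. After translating by this point, we may assume that $T\subset\Pic^0(X)$. Pullback by $[p^{se}]$ multiplies an ample class by $p^{2se}$, so $[p^{se}]:T\to T$ has degree $p^{2sed}$. Its general fiber therefore has $p^{sed}$ points.

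If a point $c$ does not stabilize $T$, then $T\cap(T-c)$ is a proper closed subset of $T$. Hence the points of a general fiber differ by elements of the stabilizer of $T$. So the stabilizer contains at least $p^{sed}$ points killed by $p^{se}$, for every $e$. Its identity component is then an abelian variety of $p$-rank at least $d$ and dimension at most $d$. It is ordinary of dimension $d$, and $T$ is one of its translates.
\end{proof}

\begin{lem}\label{generic}
If $S_1$ contains a translate $L+B$ of a nonzero abelian subvariety, then $a_B(X)$ is a curve.
\end{lem}

\begin{proof}
Suppose that $a_B(X)$ is a surface. Let $b=\dim B$, let $\ell\neq p$ be a prime, and let $\pi:X_\ell\to X$ be the pullback of $[\ell]:\widehat B\to\widehat B$. This is an \'etale cover of degree $\ell^{2b}$, so it lifts to $W_2(k)$. Since $\pi_*\O$ is the sum of the line bundles in $B[\ell]$,
\begin{equation}\label{many}
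h(\pi^*L)\geq\ell^{2b}.
\end{equation}

Fix a very ample class on $\widehat B$ defining $H_B$, and let $N$ be its pullback under the projection from $X_\ell$ to the source of $[\ell]$. Then $N$ is base point free and $\ell^2N\equiv\pi^*H_B$. In particular, $N$ is nef and big on each component of $X_\ell$. There are only countably many curves of negative self-intersection, so we can choose $E\in|N|$ containing none of them. Raynaud's Vanishing Theorem for $N\otimes\pi^*L^{-1}$, followed by Riemann--Roch on $E$, gives
\begin{align*}
h(\pi^*L)&\leq h^1(\pi^*L|_E)+h^0(\pi^*(\Omega^1\otimes L)|_E)\\
&=\tfrac12E\cdot(E+\pi^*K_X)+h^0(\pi^*W|_E),
\end{align*}
where $W=L\oplus(\Omega^1\otimes L)$. The first term on the last line is $O(\ell^{2b-2})$.

To bound the second term, embed $W$ as a subbundle of $H^{\oplus c}$, with $H$ ample on $X$. The sheaf $\O_E$ has a filtration with quotients $\O_\Gamma(-E')$, where $\Gamma$ runs over the components of $E$ with multiplicity and $0\leq E'\leq E$. Since $\Gamma\cdot E'\geq0$,
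\[
h^0(\pi^*H(-E')|_\Gamma)\leq\pi^*H\cdot\Gamma+1\leq2\,\pi^*H\cdot\Gamma.
\]
Hence $h^0(\pi^*W|_E)\leq2c\,\pi^*H\cdot E$, which is also $O(\ell^{2b-2})$. This contradicts \eqref{many} for large $\ell$.
\end{proof}

\subsection{Proof of the dichotomy}\label{conclusion}

\begin{proof}[Proof of Proposition~\ref{dichotomy}]
The sets $T_i=[p^i]T$ form a finite cycle. On a smooth dense open subset of each $T_i$, the higher direct images of the Poincar\'e bundle twisted by each $\Omega^j$ are locally free and commute with base change. Shrinking this subset, we may assume that $h$ and $n$ are constant on it, with values $h_i$ and $n_i$. By \eqref{monotone} we have $h_i\leq h_{i+1}$, so all of the $h_i$ are equal. Lemma~\ref{strict}(3) then gives $n_i\leq n_{i+1}$, so all of the $n_i$ are equal too.

If the hypothesis of Lemma~\ref{separable} holds, then (2) follows from that lemma and Lemma~\ref{generic}. Otherwise there is an $i$ such that the tangent space of $T_i$ at every smooth point contains a nonzero vector killed by $F$. Choose a very general $L\in T_i$ and such a vector $v$, and put $M=L^p$. Then $M$ is nontrivial, $h(L)=h(M)\geq m$, and $n(L)=n(M)$. Moreover, any member of the collection $\mathcal C$ of Lemma~\ref{countable} that contains $M$ contains all of $T_{i+1}$.

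Extend $v$ to a map $\Spec k[t]/t^3\to T_i$. By base change, the resulting deformation $\L$ satisfies the hypotheses of Proposition~\ref{form}. That proposition and Lemma~\ref{zeros} give a nonzero effective divisor $G$, contained in the divisor of zeros of a nonzero one-form, such that
\[
h^0(M(G)|_G)=h(M),
\]
and such that $G\cdot\Gamma=0$ and $M(G)|_\Gamma\cong\O_\Gamma$ for all components $\Gamma$ of $G$.

Let $G'$ be a connected component of $G$. It is a null divisor, so Lemma~\ref{countable} gives $T_{i+1}\subset M+B$, where $B=B_{G'}$. In particular, $B\neq0$. The classes $H_B$ and $G'$ are nef, nonzero, and orthogonal. By the Hodge index theorem they are proportional, and $H_B^2=0$. So $a_B(X)$ is a curve, and we obtain a fibration $f:X\to C$ with $B\subset f^*\Pic^0(C)$. Since $G'\cdot G=0$, we have $H_B\cdot G=0$, which means that $f(G)$ is finite.

For any $\alpha\in\Pic^0(C)$, the bundle $f^*\alpha$ is therefore trivial on the scheme $G$. Now \eqref{lower} gives
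\[
h(M\otimes f^*\alpha)\geq h^0(M(G)|_G)\geq m.
\]
Hence $T_{i+1}\subset M+f^*\Pic^0(C)\subset S_m$. Applying a power of $[p]$ that takes $T_{i+1}$ to $T$ gives (1).
\end{proof}

\section{Linearity of the jump loci}\label{linearity}

We return to varieties of arbitrary dimension, and prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{stable}]
If $X$ is a curve, then $S_m$ is empty, the origin, or $\Pic^0(X)$. So assume that $\dim X\geq2$. The finite map $[p]$ takes $S_m^\infty$ onto itself, and hence permutes its irreducible components. Each component $T$ is therefore periodic. If $T$ is a point, then it is torsion of order prime to $p$. Suppose $\dim T>0$.

Choose a surface $Y$ as in Lemma~\ref{lefschetz}, and let $r:\Pic^\tau(X)\to\Pic^\tau(Y)$ be the restriction map. Apply Proposition~\ref{dichotomy} to $r(T)$. We obtain a fibration $f':Y\to C'$ and an abelian subvariety $B'\subset f'^*\Pic^0(C')$, such that $r(T)$ lies in a translate of $B'$ on which $h\geq m$. Furthermore, $B'$ is ordinary or equal to $f'^*\Pic^0(C')$.

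Let $B$ be the identity component of $r^{-1}(B')$. Then $T+B$ is a single translate of $B$. It is periodic and lies in $S_m$, so it lies in $S_m^\infty$. Hence $T=T+B$. As noted in Section~\ref{notation}, this translate contains a torsion point of order prime to $p$.

It remains to find the fibration of $X$. Let $B_1\supset B$ be the identity component of $r^{-1}(f'^*\Pic^0(C'))$. The map $a_{B_1}$ contracts the fibers of $f'$, so $H_{B_1}^2\cdot Y=0$. Since $Y$ is cut out by successive ample divisors, $a_{B_1}(X)$ is a curve. Let $f:X\to C$ be the resulting fibration, so that $B_1\subset f^*\Pic^0(C)$. The restriction of $f$ to $Y$ contracts the fibers of $f'$, and hence factors through $f'$. This gives the opposite inclusion, and $B_1=f^*\Pic^0(C)$.

Finally, $B$ is isogenous to an abelian subvariety of $B'$. If $B$ is not ordinary, then neither is $B'$, so $B'=f'^*\Pic^0(C')$ and $B=B_1$.
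\end{proof}

\begin{proof}[Proof of Corollary~\ref{maximal}]
We may assume that $m\geq1$. Choose $i$ such that $[p^i]S_m=S_m^\infty$. If $Z$ is a component of $S_m$ of maximal dimension, then $[p^i]Z$ is a component of $S_m^\infty$, and so is linear. Its preimage under $[p^i]$ is linear of the same dimension, and has $Z$ as a component. This proves (1). Under the hypothesis of (2), the set $S_1^\infty$ consists of finitely many torsion points, and so does its preimage under any power of $[p]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{supersingular}]
Write $P=\Pic^0(X)$ and $S=S_m\cap P$. For large $i$ we have $[p^{i+1}]S=[p^i]S$. Since $[p]$ is injective on the points of $P$, it follows that $[p]S=S$, and hence $S=S_m^\infty\cap P$. No nonzero abelian subvariety of $P$ is ordinary. So, for $m\geq1$, Theorem~\ref{stable} shows that each component of $S$ is a torsion point or a torsion translate of some $f^*\Pic^0(C)$.

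We pass to the individual Hodge numbers by the semicontinuity argument of \cite{Arapura}. Let $Z$ be a component of $S^{01}_m\cap P$ or $S^{10}_m\cap P$, and let $a$ and $b$ be the values of $h^{01}$ and $h^{10}$ at a general point of $Z$. In a neighborhood of this point, $h^{01}\leq a$ and $h^{10}\leq b$, so $h\geq a+b$ only where both are equalities. Hence $Z$ is a component of $S_{a+b}\cap P$. This proves (1).

Now let $X$ be a surface, and let $L\in P$ be nontrivial. Then $h^{00}(L)=0$, and Serre duality gives $h^{ij}(L)=h^{2-i,2-j}(L^{-1})$. Since Euler characteristics are constant on $P$,
\[
h^{02}(L)=\chi(\O)+h^{01}(L)\quad\mbox{and}\quad h^{11}(L)=h^{10}(L)+h^{10}(L^{-1})-\chi(\Omega^1).
\]
So, away from the origin, each $S^{ij}_m\cap P$ is either $P$ or a finite union of finite intersections of the loci in (1) and their images under $[-1]$. A closed set that agrees with a linear set away from the origin is linear, which proves (2).
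\end{proof}

\begin{remk}\label{open}
Three cases of the conjecture for varieties that lift to $W_2(k)$ are not settled by these arguments. The first is $p=2$, where the construction of $\varphi^2$ that gives multiplicativity in Lemma~\ref{strict} is unavailable. The second concerns components of $S_m$ that are neither periodic nor of maximal dimension, which can occur only if $\Pic^\tau(X)$ has points of order $p$. Theorem~\ref{stable} shows only that each of these is a torsion point or lies in a torsion translate of some $f^*\Pic^0(C)$. The third is that of degrees $2\leq i+j\leq2\dim X-2$ when $\dim X\geq3$, where zeros of one-forms in higher codimension contribute.
\end{remk}

\begin{thebibliography}{PR04b}

\bibitem[Ara92]{Arapura}
D.~Arapura, \emph{Higgs line bundles, Green--Lazarsfeld sets, and maps of K\"ahler manifolds to curves}, Bull. Amer. Math. Soc. \textbf{26} (1992), 310--314.

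\bibitem[Bau25]{Baudin}
J.~Baudin, \emph{Generic vanishing theory in positive characteristic}, arXiv:2507.00771.

\bibitem[Bea88]{Beauville88}
A.~Beauville, \emph{Annulation du $H^1$ et syst\`emes paracanoniques sur les surfaces}, J. Reine Angew. Math. \textbf{388} (1988), 149--157.

\bibitem[Bea92]{Beauville92}
A.~Beauville, \emph{Annulation du $H^1$ pour les fibr\'es en droites plats}, Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 1--15.

\bibitem[Cat91]{Catanese}
F.~Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. \textbf{104} (1991), 263--289.

\bibitem[DI87]{DI}
P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem[EO07]{EO}
H.~Esnault and A.~Ogus, \emph{Hodge cohomology of invertible sheaves}, arXiv:0709.3447.

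\bibitem[Fil16]{Filipazzi}
S.~Filipazzi, \emph{Generic vanishing fails for surfaces in positive characteristic}, arXiv:1608.07874.

\bibitem[FL82]{FL}
J.-M.~Fontaine and G.~Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 547--608.

\bibitem[GL87]{GL87}
M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem[GL91]{GL91}
M.~Green and R.~Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. \textbf{4} (1991), 87--103.

\bibitem[HK12]{HK}
C.~Hacon and S.~Kov\'acs, \emph{Generic vanishing fails for singular varieties and in characteristic $p>0$}, arXiv:1212.5105.

\bibitem[HP13]{HP16}
C.~Hacon and Zs.~Patakfalvi, \emph{Generic vanishing in characteristic $p>0$ and the characterization of ordinary abelian varieties}, arXiv:1310.2996.

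\bibitem[HP20]{HP22}
C.~Hacon and Zs.~Patakfalvi, \emph{Generic vanishing in characteristic $p>0$ and the geometry of theta divisors}, arXiv:2009.12041.

\bibitem[PR04a]{PR}
R.~Pink and D.~Roessler, \emph{A conjecture of Beauville and Catanese revisited}, Math. Ann. \textbf{330} (2004), 293--308.

\bibitem[PR04b]{PR2}
R.~Pink and D.~Roessler, \emph{On $\psi$-invariant subvarieties of semiabelian varieties and the Manin--Mumford conjecture}, J. Algebraic Geom. \textbf{13} (2004), 771--798.

\bibitem[Sim93]{Simpson}
C.~Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 361--401.

\bibitem[Tot00]{Totaro}
B.~Totaro, \emph{The topology of smooth divisors and the arithmetic of abelian varieties}, Michigan Math. J. \textbf{48} (2000), 611--624.

\bibitem[Wan17]{Wang}
Y.~Wang, \emph{Generic vanishing and classification of irregular surfaces in positive characteristics}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8559--8585.

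\end{thebibliography}

\end{document}
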